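\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{Partial fractions and zeros of Hankel transforms\\
without contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} The partial fraction expansion of Cho, Chung and Park for
the ratio of a Hankel transform to a Bessel function is derived, under the
original hypotheses, from the three-term recurrence and polynomial
approximation. Neither contour integrals nor asymptotic formulas are used.
We also give short proofs of their theorems on the reality, simplicity and
interlacing of zeros, in which one differential identity takes the place of
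Sturm's comparison theory.

\medskip

{\bf Keywords.} Bessel functions, Hankel transforms, Laguerre-P\'olya class,
Mammana's identity, partial fraction expansions.

\section{Introduction}
The subject of this paper is the work of Cho, Chung and Park \cite{CCP} on
partial fraction expansions and zeros of the Hankel transform
\begin{equation*}
\cH_\nu(f)(z)=\int_0^1 f(t)J_\nu(zt)\sqrt{zt}\,dt\qquad(\nu>-1).
\end{equation*}
Here $f$ belongs to the space $X_\nu$ of real measurable functions on $(0,1)$
with
\begin{equation*}
\|f\|=\int_0^1\big(1+t^{\nu+1/2}\big)|f(t)|\,dt<\infty.
\end{equation*}
This is exactly the hypothesis of \cite{CCP}, namely that $f$ is integrable
and that $t^{\nu+1/2}f(t)$ is integrable as well if $\nu<-1/2$.

As in \cite{CCP}, we remove the branch point at the origin by passing to the
even entire functions
\begin{align*}
\bJ_\nu(z)&=\sum_{k=0}^\infty\frac{(-z^2/4)^k}{k!\,(\nu+1)_k}
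=\frac{2^\nu\Gamma(\nu+1)}{z^{\nu}}\,J_\nu(z),\\
\bH_\nu(f)(z)&=\int_0^1t^{\nu+1/2}f(t)\,\bJ_\nu(zt)\,dt
=\frac{2^\nu\Gamma(\nu+1)}{z^{\nu+1/2}}\,\cH_\nu(f)(z).
\end{align*}

The orders $\nu=\pm1/2$ give the finite sine and cosine transforms, whose
zeros Hurwitz and P\'olya \cite{P} located by means of partial fractions.
The principal result of \cite{CCP} carries their expansions over to the ratio
of $\bH_\nu(f)$ to $\bJ_\mu$ for all $-1<\mu<\nu+2$. Two theorems on zeros are
drawn from it. First, if $f>0$ and the values of $\bH_\nu(f)$ at the positive
zeros of $J_\mu$ alternate in sign, then the zeros of $\bH_\nu(f)$ are real,
simple and interlaced with those of $J_\mu$. Second, a monotonicity condition
on $f$ forces this alternation when $\mu=\nu$. We shall prove all three results.

In \cite{CCP} the expansion comes from the residue theorem. Besides the
estimates on the real axis which make the series converge, that method needs
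an upper bound for $J_\nu$ in the complex plane, contours which avoid the zeros
of $J_\mu$, and a lower bound for $J_\mu$ along them. These are supplied by the
asymptotic formulas of Hankel and McMahon. The same ingredients are needed
when the method is arranged more economically on circles, as in the related
expansions of Dur\'an, P\'erez and Varona \cite{DPV}. Annaby and
Elsayed-Abdullah \cite{AE} point to sampling theory as another route. The basic
sampling theorem (see Higgins \cite{Hi}) concerns $\mu=\nu$ and $f\in L^2$, and
it rests on the completeness of the Fourier-Bessel system.

Our observation is that the estimates on the real axis are enough. They show
that both sides of the expansion are continuous in $f$, so that it need only be
checked on a set with dense span. We choose a set whose transforms are the
functions $\bJ_{\mu+k}$ with $k$ a large integer. The expansion is trivial for
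$\bJ_\mu$, it is a logarithmic derivative for $\bJ_{\mu+1}$, and the three-term
recurrence gives all the others. This reverses the order of
\cite[\S2.3]{CCP}, where the expansions of Bessel functions are corollaries.

The tools themselves are classical. The recurrence step is close to the
calculus of Lommel polynomials \cite[\S9.6]{Wa}, and Sonine's integral is also
used in \cite{DPV} to change orders in Bessel series. To locate zeros we take
imaginary parts, a standard device for meromorphic functions which preserve a
half-plane (see \cite[Lecture 27]{Le}). For the sign pattern we keep the change
of variable which \cite{CCP} adapts from Makai \cite{Mk}, but then apply
Mammana's identity from the theory of third-order equations
(\cite{Mm}; see also \cite{Ha}, \cite{La}).

Section 2 contains the proof of the expansion. Section 3 treats the zeros
under the assumption of alternating signs, and section 4 verifies that
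assumption under the monotonicity condition.

\section{Partial fraction expansions}
Fix $\mu>-1$. We take for granted Lommel's theorem that $\bJ_\mu$ has
infinitely many zeros, each of them real and simple
\cite[\S\S15.2--15.25]{Wa}. The positive ones are written
$j_{\mu,1}<j_{\mu,2}<\cdots$, or briefly $j_1<j_2<\cdots$, and $\mathcal D_\mu$
is the complex plane with $0$ and all $\pm j_m$ removed.

The following is \cite[Theorem 2.1]{CCP}. All powers of $z$ in it are formed
with the same branch of the logarithm.

\begin{theorem}\label{T1}
Suppose that $\nu>-1$, $-1<\mu<\nu+2$ and $f\in X_\nu$. With
$\lambda=\nu-\mu+3/2$, we have
\begin{equation}\label{PF}
\frac{\cH_\nu(f)(z)}{z^\lambda J_\mu(z)}
=\frac bz-\sum_{m=1}^\infty a_m\left(\frac1{z-j_m}+\frac1{z+j_m}\right)
\qquad(z\in\mathcal D_\mu),
\end{equation}
where
\begin{equation*}
b=\frac{\Gamma(\mu+1)}{2^{\nu-\mu}\Gamma(\nu+1)}\int_0^1t^{\nu+1/2}f(t)\,dt,
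\qquad a_m=\frac{\cH_\nu(f)(j_m)}{j_m^\lambda\,J_{\mu+1}(j_m)}.
\end{equation*}
The series converges absolutely and uniformly on compact subsets of
$\mathcal D_\mu$.
\end{theorem}

\subsection{Classical formulas and an equivalent form}
For $\alpha>-1$, a comparison of Taylor coefficients gives
\begin{equation}\label{rec}
\bJ_\alpha'(z)=-\frac{z\,\bJ_{\alpha+1}(z)}{2(\alpha+1)},\qquad
\bJ_{\alpha+1}(z)-\bJ_\alpha(z)
=\frac{z^2\,\bJ_{\alpha+2}(z)}{4(\alpha+1)(\alpha+2)}.
\end{equation}
In particular, $J_\mu'(j_m)=-J_{\mu+1}(j_m)$. For $\alpha>\nu$, termwise
integration gives Sonine's formula \cite[\S12.11]{Wa}
\begin{equation}\label{son}
\int_0^1t^{2\nu+1}(1-t^2)^{\alpha-\nu-1}\,\bJ_\nu(zt)\,dt
=\tfrac12B(\nu+1,\alpha-\nu)\,\bJ_\alpha(z).
\end{equation}
Since $(\alpha+1)_k\ge(\alpha+1)\,k!/4^k$ for $k\ge1$, we also have the crude
bounds
\begin{equation}\label{crude}
|\bJ_\alpha(z)|\le C_\alpha\,e^{2|z|},\qquad
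|\bH_\nu(f)(z)|\le C_\nu\|f\|\,e^{2|z|}.
\end{equation}

Let $F$ be any even entire function with $F(0)\ne0$ and $F(z)=O(e^{2|z|})$, and
let $\pm\zeta_m$ be its zeros. Hadamard's theorem \cite[\S\S3.2, 4.2]{Le},
applied to the function $F(\sqrt s)$ of order at most $1/2$, says that
\begin{equation}\label{had}
F(z)=F(0)\prod_m\left(1-\frac{z^2}{\zeta_m^2}\right),\qquad
\sum_m|\zeta_m|^{-r}<\infty\quad(r>1).
\end{equation}
Taking $F=\bJ_\mu$ and differentiating logarithmically, we get
\begin{equation}\label{log}
\frac{z\,\bJ_\mu'(z)}{\bJ_\mu(z)}=-2\sum_{m=1}^\infty\frac{z^2}{j_m^2-z^2},
\qquad\sum_{m=1}^\infty j_m^{-r}<\infty\quad(r>1).
\end{equation}

Now put $F=\bH_\nu(f)$ and $\kappa=2^{\mu-\nu}\Gamma(\mu+1)/\Gamma(\nu+1)$.
The left side of \eqref{PF} is $\kappa F(z)/(z\bJ_\mu(z))$, its residue at
$j_m$ is $-a_m$, and $b=\kappa F(0)$. Multiplication by $z/\kappa$ therefore
turns \eqref{PF} into
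\begin{equation}\label{E}
\frac{F(z)}{\bJ_\mu(z)}=F(0)+\sum_{m=1}^\infty c_m(F)\,\frac{z^2}{j_m^2-z^2},
\qquad c_m(F)=-\frac{2F(j_m)}{j_m\,\bJ_\mu'(j_m)},
\end{equation}
the coefficients being related by $c_m(F)=2a_m/\kappa$.

\subsection{Inequalities on the real axis}

\begin{lemma}\label{L1}
There is a constant $C=C(\mu,\nu)>0$ such that
\begin{equation*}
\sqrt{j_mt}\,|J_\nu(j_mt)|\le C\big(1+t^{\nu+1/2}\big),\qquad
\sqrt{j_m}\,|J_{\mu+1}(j_m)|\ge1/C
\end{equation*}
whenever $m\ge1$ and $0<t<1$.
\end{lemma}

\begin{proof}
We use the usual energy estimate. By Bessel's equation,
$u(x)=\sqrt x\,J_\alpha(x)$ satisfies $u''+u=qu$ with
$q(x)=(\alpha^2-1/4)/x^2$. The function $E=u^2+(u')^2$ is positive, as $u$ is a
nontrivial solution, and
$$|E'|=|2quu'|\le|q|E.$$
Since $q$ is integrable on $[j_1,\infty)$, it follows that $\log E$ is bounded
there.

For $\alpha=\mu$ we have $E(j_m)=j_mJ_{\mu+1}(j_m)^2$, whence the second
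inequality. For $\alpha=\nu$ we obtain the first inequality when
$x=j_mt\ge j_1$. Otherwise $j_1t\le x<j_1$, and the power series gives
$u(x)=O(x^{\nu+1/2})=O(1+t^{\nu+1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The argument has three stages.

\medskip
{\bf 1.} \emph{Convergence and continuity.}
Lemma \ref{L1} gives $|a_m|\le C^2j_m^{\mu-\nu-1}\|f\|$, so that
\begin{equation*}
\sum_{m=1}^\infty\frac{|a_m|}{j_m^2}
\le C^2\|f\|\sum_{m=1}^\infty j_m^{-(\nu-\mu+3)}.
\end{equation*}
The last sum is finite by \eqref{log}, because $\mu<\nu+2$. For $z$ in a
compact set free of the points $\pm j_m$, the ratio $j_m^2/|j_m^2-z^2|$ is
bounded uniformly in $m$ and $z$. This proves the assertion on convergence.
Together with \eqref{crude}, it also shows that for fixed $z$ both sides of
\eqref{E}, with $F=\bH_\nu(f)$, are bounded linear functionals of $f\in X_\nu$.
It thus suffices to prove \eqref{E} for a dense set of $f$.

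\medskip
{\bf 2.} \emph{The functions $\bJ_{\mu+k}$.}
Let $\cV$ be the vector space of even entire functions $F$ for which
$\sum|c_m(F)|/j_m^2<\infty$ and \eqref{E} holds. We claim that, for even entire
$F$,
\begin{equation}\label{div}
z^2F\in\cV\quad\Longrightarrow\quad F\in\cV.
\end{equation}
Indeed, $c_m(z^2F)=j_m^2\,c_m(F)$. Hence $\sum|c_m(F)|<\infty$, and the
expansion of $z^2F$, divided by $z^2$, reads
$$\frac{F(z)}{\bJ_\mu(z)}=\sum_{m=1}^\infty c_m(F)\,\frac{j_m^2}{j_m^2-z^2}.$$
Letting $z\to0$ gives $F(0)=\sum c_m(F)$, and subtraction yields \eqref{E}.

Clearly $\bJ_\mu\in\cV$, since all its coefficients vanish. As
$c_m(z\bJ_\mu')=-2$, formula \eqref{log} says that $z\bJ_\mu'\in\cV$, and so
$\bJ_{\mu+1}\in\cV$ by \eqref{div} and the first identity of \eqref{rec}.
By \eqref{div} and the second identity, $\bJ_{\alpha+2}\in\cV$ whenever
$\bJ_\alpha,\bJ_{\alpha+1}\in\cV$. Therefore $\bJ_{\mu+k}\in\cV$ for every
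integer $k\ge0$.

\medskip
{\bf 3.} \emph{Density.}
Choose an integer $n\ge0$ with $\mu+n>\nu$ and set
$$\rho(t)=t^{\nu+1/2}(1-t^2)^{\mu+n-\nu-1}\in X_\nu.$$
By \eqref{son}, $\bH_\nu$ sends $\rho(t)(1-t^2)^k$ to a multiple of
$\bJ_{\mu+n+k}$. Stage 2 thus proves \eqref{E} for $f(t)=\rho(t)P(1-t^2)$,
where $P$ is any real polynomial.

These functions are dense in $X_\nu$. In fact, the continuous functions $f$
with compact support in $(0,1)$ are dense. For such $f$ and any
$\varepsilon>0$, Weierstrass' theorem provides a polynomial $P$ with
$|f(t)/\rho(t)-P(1-t^2)|\le\varepsilon$ on $(0,1)$, and then
$\|f-\rho\,P(1-t^2)\|\le\varepsilon\|\rho\|$. In view of stage 1, the proof is
complete.\qed

\section{Zeros and the Laguerre-P\'olya class}
Recall that the Laguerre-P\'olya class $\mathcal{LP}$ consists of the locally
uniform limits of real polynomials with only real zeros. The next statement
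combines Theorems 4.1 and 5.1 of \cite{CCP}. We read it off from \eqref{E}
directly, without following the zeros of partial sums.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $f$ be positive and suppose that the
numbers
$$\sigma_m=(-1)^{m+1}\,\bH_\nu(f)(j_m),\qquad m=1,2,\dots,$$
are all positive or all negative. Then every zero of $\bH_\nu(f)$ is real and
simple, and each interval $(j_m,j_{m+1})$ contains exactly one zero.
\begin{itemize}
\item[\rm(i)] If the $\sigma_m$ are positive, there is no other positive zero.
\item[\rm(ii)] If the $\sigma_m$ are negative, there is exactly one other
positive zero, and it lies in $(0,j_1)$.
\end{itemize}
In both cases $F=\bH_\nu(f)$ has the factorization \eqref{had}, taken over its
positive zeros $\zeta_m$, and belongs to $\mathcal{LP}$.
\end{theorem}

\begin{proof}
Let $\epsilon=\pm1$ be the sign of the $\sigma_m$. Since $\bJ_\mu'(j_m)$ has
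the sign $(-1)^m$, the numbers $d_m=\epsilon\,c_m(F)$ are positive. By
\eqref{E},
$$Q(s):=\epsilon\,\frac{F(\sqrt s)}{\bJ_\mu(\sqrt s)}
=\epsilon F(0)+\sum_{m=1}^\infty\frac{d_m\,s}{j_m^2-s}.$$
As $F(j_m)\ne0$, the functions $Q(s)$ and $F(\sqrt s)$ have the same zeros,
with the same multiplicities. None lies in $(-\infty,0]$, because $f>0$ and
$\bJ_\nu\ge1$ on the imaginary axis. Moreover,
$$\operatorname{Im}Q(s)=\operatorname{Im}s
\sum_{m=1}^\infty\frac{d_m\,j_m^2}{|j_m^2-s|^2},\qquad
Q'(s)=\sum_{m=1}^\infty\frac{d_m\,j_m^2}{(j_m^2-s)^2}.$$
By the first formula the zeros of $Q$ are real, hence positive, and by the
second they are simple. So the zeros of $F$ are real and simple.

On $(j_m^2,j_{m+1}^2)$ the function $Q$ increases strictly from $-\infty$ to
$+\infty$, and so vanishes once. On $[0,j_1^2)$ it increases strictly from
$\epsilon F(0)$ to $+\infty$, where $F(0)>0$. This gives (i) and (ii). Finally,
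\eqref{had} applies by \eqref{crude}, and its partial products have only real
zeros.
\end{proof}

\section{Mammana's identity for the sign pattern}
From now on $\mu=\nu$. A positive increasing function is a superposition of
indicator functions of intervals $(x,1)$, so the sign of $\sigma_m$ will be
decided by integrals of the kernel over such intervals. Fix $m$, write
$j=j_{\nu,m}$ and $\gamma=\max(1,2|\nu|)$, and define
\begin{equation*}
w(x)=(-1)^{m+1}\sqrt x\,J_\nu\big(jx^{1/\gamma}\big),\qquad
W(x)=\int_x^1w(\tau)\,d\tau.
\end{equation*}
The function $w$ vanishes at $1$ and is positive just to the left of $1$. It is
a constant multiple of $x^p\,\bJ_\nu(jx^{1/\gamma})$, where
$p=1/2+\nu/\gamma\ge0$, and hence is continuous on $[0,1]$. Bessel's equation
takes the form
\begin{equation}\label{ode}
w''+\varphi w=0,\qquad
\varphi(x)=\frac{j^2}{\gamma^2}\,x^{2/\gamma-2}
+\left(\frac14-\frac{\nu^2}{\gamma^2}\right)\frac1{x^2}.
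\end{equation}

\begin{lemma}\label{L2}
If $|\nu|\ne1/2$, then $W>0$ on $[0,1)$. If $|\nu|=1/2$, then $W\ge0$ on
$[0,1]$, with equality only at finitely many points, all rational.
\end{lemma}

\begin{proof}
Let $|\nu|\ne1/2$. One term of $\varphi$ is then constant and the other has a
negative derivative, so $\varphi'<0$. By \eqref{ode} we have
$W'''+\varphi W'=0$, and differentiation verifies Mammana's identity
$$\big[\,2WW''-(W')^2+\varphi W^2\,\big]'=\varphi'W^2.$$
Since $W(1)=W'(1)=0$, integration over $[x,1]$ gives
\begin{equation}\label{mam}
W\,(2W''+\varphi W)=(W')^2+\int_x^1|\varphi'|\,W^2\,d\tau>0\qquad(0<x<1).
\end{equation}
Thus $W$ has no zero in $(0,1)$. Being positive just to the left of $1$, it is
positive on the whole interval.

Suppose that $W(0)=0$, so that $W=O(x^{1+p})$ as $x\to0$. If $p>0$, then $W''$
and $\varphi W$ are $O(x^{p-1})$. If $p=0$, the second term of $\varphi$ is
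absent, and $W''$ and $\varphi W$ are $O(x^{2/\gamma-1})$. Either way the
product on the left of \eqref{mam} tends to $0$. This is impossible, since the
integral is positive and grows as $x$ decreases. Hence $W(0)>0$.

If $|\nu|=1/2$, then $\varphi=j^2$, and $W$ is a positive multiple of
$1-\cos\big(j(1-x)\big)$. Its zeros $1-2k\pi/j$ are rational because $j=m\pi$
or $j=(m-1/2)\pi$.
\end{proof}

We can now prove \cite[Theorem 6.1]{CCP}, including the cases $|\nu|=1/2$,
which are quoted there from P\'olya \cite{P}. Call $f$ \emph{exceptional} if it
is a step function with finitely many jumps (possibly none), all at rational
points.

\begin{theorem}\label{T3}
Let $\nu>-1$ and let $f\in X_\nu$ be positive. Assume that
\begin{itemize}
\item[\rm(i)] if $|\nu|\le1/2$, then $f$ is nondecreasing, and if $|\nu|=1/2$,
it is moreover not exceptional;
\item[\rm(ii)] if $|\nu|>1/2$, then $t^{3/2-3|\nu|}f(t)$ is nondecreasing.
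\end{itemize}
Then $\bH_\nu(f)$ belongs to $\mathcal{LP}$ and its zeros are real and simple.
Each interval $(j_{\nu,m},j_{\nu,m+1})$, $m\ge1$, contains exactly one of them,
and these are all the positive zeros.
\end{theorem}

\begin{proof}
By Theorem \ref{T2}, it is enough to show that $(-1)^{m+1}\cH_\nu(f)(j)>0$.
Define $h$ on $(0,1)$ by $h(t^\gamma)=t^{3(1-\gamma)/2}f(t)$. In every case $h$
is positive and nondecreasing. Put $\xi(y)=\inf\{x:h(x)>y\}$, with $\xi(y)=1$
if the set is empty. The substitution $x=t^\gamma$ and Fubini's theorem give
\begin{equation}\label{cake}
(-1)^{m+1}\frac{\gamma}{\sqrt j}\,\cH_\nu(f)(j)
=\int_0^1h(x)w(x)\,dx=\int_0^\infty W\big(\xi(y)\big)\,dy,
\end{equation}
the integrals being absolutely convergent since $f\in X_\nu$. By Lemma
\ref{L2} the last integrand is nonnegative, and if $|\nu|\ne1/2$ it is positive
for $0<y<h(1/2)$.

If $|\nu|=1/2$, then $h=f$ is not exceptional, so it is nonconstant on one of
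the open intervals into which the zeros of $W$ divide $(0,1)$. Take $x_1<x_2$
in that interval with $h(x_1)<h(x_2)$. For $h(x_1)<y<h(x_2)$ we have
$x_1\le\xi(y)\le x_2$, and hence $W(\xi(y))>0$. In all cases, therefore,
\eqref{cake} is positive.
\end{proof}

\end{document}
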